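\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{On the Generalized Degrees of Freedom Region\\ of the Gaussian X Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers the generalized degrees of freedom (GDoF) region of
the $M\times N$ Gaussian X network, in which each transmitter may have a
message for each receiver and the link strengths are arbitrary. Zhou and
Yu used power splitting at the noise level and genie-aided bounds to
approximate the capacity region of the weak $K$-user cyclic interference
channel by $K^2+1$ linear constraints. This paper uses the same two tools
to show that the X network has no description of this kind.
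Specifically, an achievability theorem and an outer bound are first
derived for a family of X networks that test the dimensions of sums of
subspaces. For one of these networks, a planar section of the GDoF region
is then determined exactly and is found to have infinitely many sides.
Finally, it is shown that no algorithm can decide whether a given GDoF
tuple is achievable in a given X network. Both results hold for every
choice of nonzero channel coefficients, and they also exclude
semialgebraic formulas that are valid only for almost all link strengths.
\end{abstract}

\section{Introduction}

The X network is the general one-hop wireless network with unicast
traffic: any of $M$ transmitters may send an independent message to any
of $N$ receivers. It contains the interference channel and the cellular
uplink and downlink. Its capacity region is unknown, and a natural first
goal is its generalized degrees of freedom (GDoF) region, the high-SNR
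limit in which the ratios of the link strengths in dB are held fixed.

For interference channels, this approach has produced explicit answers.
Etkin, Tse and Wang \cite{ETW} approximated the two-user capacity region
to within one bit. They split each Han-Kobayashi signal \cite{HK} at the
noise floor of the receiver that it disturbs, and their converse gives a
receiver a noisy copy of a signal. Zhou and Yu \cite{ZY} carried this
method around a cycle of $K$ users in the weak interference regime. After
Fourier-Motzkin elimination, they obtained $K^2+1$ constraints that are
accurate to within two bits. Geng et al.\ \cite{GNAJ} then used the
cyclic bounds to find the GDoF region of fully connected channels in a
regime where treating interference as noise is optimal. In each case the
GDoF region is an explicit polytope.

Less is known about X networks. For links of equal strength, Cadambe and
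Jafar \cite{CJ} showed that the sum degrees of freedom are $MN/(M+N-1)$
under time-varying coefficients, and Motahari et al.\ \cite{MGMK}
extended this to almost all constant coefficients. Wang \cite{Wang} found
the entire region for two receivers. For unequal strengths, Huang,
Cadambe and Jafar \cite{HCJ} found the sum GDoF of the symmetric
$2\times2$ network, and Niesen and Maddah-Ali \cite{NM} approximated the
$2\times2$ sum capacity outside an outage set. Geng, Sun and Jafar
\cite{GSJ} found the sum GDoF of larger networks with weak cross links.
To our knowledge, the GDoF region of the general X network has remained
open, and it was not known whether it is always a polytope.

This paper shows that the general problem has no solution of the expected
form. The main results are the following.
\begin{itemize}
\item There is an X network whose GDoF region has a planar section with
infinitely many sides (Theorem~\ref{th:section}). The region is not a
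polytope, and it cannot be defined by finitely many polynomial
inequalities, even with auxiliary real variables.
\item Membership in the GDoF region is undecidable, given integer
strength exponents and a rational GDoF tuple (Theorem~\ref{th:undec}).
\end{itemize}
Degrees of freedom are known to behave irregularly at special channel
coefficients \cite{EO}. The present results hold for all nonzero
coefficients, and they cannot be avoided by discarding a null set of
exponents (Corollary~\ref{cor:generic}).

The closest earlier results concern entropy vectors and wired networks.
Mat\'u\v{s} \cite{Matus} proved that the closure of the entropy region is
not polyhedral. Li \cite{Li} proved that the solvability of a network
coding problem is undecidable. K\"uhne and Yashfe \cite{KY} and Yashfe
\cite{Yashfe} proved undecidability for approximate linear and
approximate entropic representations, respectively. We borrow from
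\cite{KY} the use of von Staudt's encoding of multiplication by subspaces
and of Kharlampovich's group \cite{Kh}. These results do not apply
directly to an X network, which has independent encoders, no relays, no
multicast messages, and coefficients that the reduction cannot choose.

The key step is to make the coefficients irrelevant. Following
\cite{ETW,ZY}, we split signals at the noise floors of the receivers that
they disturb, isolate each layer by a noisy-copy genie, and chain the
resulting bounds around cycles of links. Each cycle is used twice. Its
lower layers are forced to align, so that the code is invariant under the
ratio of the coefficients around the cycle. Its top layers then behave as
if all coefficients were equal to one.

\section{Channel Model}

The $M\times N$ Gaussian X network is given by
\begin{equation}
Y_i=\sum_{j=1}^{M} g_{ij}P^{\alpha_{ij}/2}X_j+Z_i,\qquad i=1,\dots,N,
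\end{equation}
where the noises $Z_i\sim\mathcal{CN}(0,1)$ are independent across
receivers and time, and each input has average power at most one. The
exponents $\alpha_{ij}\ge0$ and the coefficients
$g_{ij}\in\mathbb{C}\setminus\{0\}$ are constant and known to all nodes.
Transmitter $j$ has an independent message of rate $R_{ij}$ for receiver
$i$. Let $\mathcal{C}(P)$ be the capacity region under vanishing average
error probability. The GDoF region $\D(\alpha,g)$ is the closure of the
set of limits $\lim_{P\to\infty}R(P)/\log P$ with
$R(P)\in\mathcal{C}(P)$. It is convex by time sharing.

We also allow small changes in the exponents. For fixed $g$, a tuple $d$
is \emph{stably achievable} at $\alpha$ if, for every $\epsilon>0$, we
have $\operatorname{dist}(d,\D(\alpha',g))<\epsilon$ for all
$\alpha'\ge0$ in some neighborhood of $\alpha$. It is \emph{stably
unachievable} if this distance is bounded away from zero on some
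neighborhood of $\alpha$. These properties imply $d\in\D(\alpha,g)$ and
$d\notin\D(\alpha,g)$, respectively.

\section{X Networks That Test Sums of Subspaces}

A \emph{specification} consists of indices $1,\dots,K$ and a finite list
of tests of two types. The tests are conditions on a function $r(S)$ of
the subsets $S\subseteq\{1,\dots,K\}$:
\begin{align}
\text{upper test }(S,\mu):&\quad r(S)\le\mu, &&0\le\mu\le3,
\label{upper}\\
\text{lower test }(S,j,\rho):&\quad r(S)-r(S\setminus\{j\})\ge\rho,
&&j\in S,\ 0\le\rho\le1. \label{lower}
\end{align}
We require that the list contain the upper test $(\{1,\dots,K\},3)$, and
that different lower tests have different distinguished indices $j$. Let
$\rho_j$ be the threshold of the lower test that distinguishes $j$, or
zero if there is no such test.

A specification defines an X network and a tuple $d$ as follows. Write
$\alpha_{ij}=3\beta_{ij}$, and say that receiver $i$ hears transmitter
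$j$ at strength $\beta_{ij}$. There are $K+1$ main transmitters, labeled
$0,1,\dots,K$, and a number of \emph{fillers}, each of which belongs to
one receiver. There are three kinds of receivers.
\begin{enumerate}
\item \emph{Home receivers.} One hears transmitter $0$ at strength $K$
and demands $K$ GDoF from it. For each $j\ge1$, another hears transmitter
$j$ at strength $K+1$ and demands $K+1-\rho_j$ from it.
\item \emph{Probes.} For $k=1,\dots,K$, probe $k$ hears transmitter $k$
at strength $1$, transmitter $0$ at strength $k$, and a filler at
strength $1$. It demands $2$ from the filler.
\item \emph{Test receivers.} Each test has a receiver that hears
transmitter $0$ at strength $K$, each transmitter in $S$ at strength
$K+1$, and a filler at strength $K$. It demands $2K$ from this filler.
For an upper test, it also hears a second filler at strength $K+1$ and
demands $3-\mu$ from it. For a lower test, it also demands $\rho$ from
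the distinguished transmitter $j$.
\end{enumerate}
All other strengths and demands are zero. The matrix $\alpha$ does not
depend on the thresholds $\mu,\rho$, and $d$ is an affine function of
them. For exponents $\alpha'$ near $\alpha$, we write the link gains as
\begin{equation}
g_{ij}P^{\alpha'_{ij}/2}=\gamma_{ij}\Lambda^{\beta_{ij}},\qquad
\Lambda=P^{3/2},\qquad
\gamma_{ij}=g_{ij}P^{(\alpha'_{ij}-\alpha_{ij})/2}.
\end{equation}

\subsection{Achievable GDoF Region}

Call a specification \emph{linearly feasible} if, for every $\epsilon>0$,
there are an integer $m\ge1$ and $m$-dimensional subspaces
$V_1,\dots,V_K$ of $\Q^{3m}$ such that
$r(S)=\frac1m\dim\sum_{j\in S}V_j$ satisfies every test to within
$\epsilon$.

\begin{theo}\label{th:ach}
If a specification is linearly feasible, then its tuple $d$ is stably
achievable at $\alpha$ for every $g$.
\end{theo}

The scheme is a layered form of real interference alignment
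\cite{MGMK,Chen}. The growth argument that avoids genericity assumptions
is as in \cite{Gul}.

\begin{IEEEproof}
Fix $\epsilon\in(0,1)$ and corresponding subspaces. By taking direct
sums, assume that $m\ge1/\epsilon$.

\emph{Layers}: We assign a subspace of $\Q^{6m}$ to each layer of each
transmitter. The $V_j$ are placed in the first $3m$ coordinates. For
$k=1,\dots,K$, transmitter $0$ uses $V_k$ in layer $k$, and every
transmitter $j\ge1$ uses $V_k$ in layer $k+1$. Transmitter $j\ge1$ uses
$V_j$ in layer $1$. The fillers use subspaces of the last $3m$
coordinates. A probe filler has one layer of dimension $2m$, the first
filler of a test has $K$ layers of dimension $2m$, and a second filler
has one layer of dimension $\lfloor(3-\mu)m\rfloor$. Layer $k$ of
transmitter $j$ reaches receiver $i$ at \emph{height} $\beta_{ij}-k+1$.
At a test receiver, all main transmitters heard at height $K+1-k$ use
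$V_k$, for $1\le k\le K$. The same holds at height $1$ of probe $k$.
Hence the subspaces at any positive height of any receiver have a sum of
dimension at most $(3+\epsilon)m$.

\emph{Symbols}: Regard the $\gamma_{ij}$ as functions of $P$, and let
$\Omega_l$ be the $\Q$-span of their monomials of degree at most $l$.
Since $1\le\dim\Omega_l\le(l+1)^{MN}$, there is an
$l\le l_0(\epsilon,M,N)$ with
$\dim\Omega_{l+1}\le(1+\epsilon)\omega$, where $\omega=\dim\Omega_l$.
Assume that $|\alpha'_{ij}-\alpha_{ij}|\le\epsilon/(4l_0+4)$ for all
$i,j$. Every element of $\Omega_{l+1}$ is then a finite combination of
powers $P^x$, $|x|\le\epsilon/8$, with coefficients in the countable
field $\Q(g)$. Choose $\theta_1,\dots,\theta_{6m}\in\mathbb{C}$ linearly
independent over this field. The map
$(\phi_a)_a\mapsto\sum_a\theta_a\phi_a$ is injective on
$\Q^{6m}\otimes\Omega_{l+1}$, and we use it to identify this space with a
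space of functions of $P$. For large $P$, each nonzero element has
modulus between positive multiples of $P^{-\epsilon/8}$ and
$P^{\epsilon/8}$.

For a layer with subspace $V$, fix a product basis of
$V\otimes\Omega_l$. A \emph{symbol} is a combination of this basis with
coefficients in $\{0,\dots,q-1\}$. If each layer sends one symbol
$x_{j,k}$, the sum at height $h\ge1$ of receiver $i$ is
\begin{equation}\label{levelsum}
y_{i,h}=\sum_j\gamma_{ij}\,x_{j,\beta_{ij}-h+1},
\end{equation}
where absent layers are zero. It lies in a rational space of dimension at
most $D=(3+\epsilon)(1+\epsilon)m\omega$. In a fixed basis, its
coordinates have bounded denominators and size $O(q)$. The difference of
two such sums therefore takes at most $(Cq)^D$ values, where $C\ge1$ does
not depend on $q$ or $P$.

\emph{Transmission}: Fix $q\ge2$, and let
$J=\lfloor(3-\epsilon)\log P/(D\log(Cq))\rfloor$. In one channel use,
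each layer sends $J$ independent uniform symbols, and
\begin{equation}
X_j=P^{-\epsilon/4}\sum_k\Lambda^{1-k}\sum_{p=1}^{J}\tau_p\,x^{(p)}_{j,k}.
\end{equation}
To choose the $\tau_p$, draw them independently and uniformly from the
unit disc. For any $J$-tuple $(\Delta_p)$ of differences of sums
(\ref{levelsum}), not all zero, the probability that
$|\sum_p\tau_p\Delta_p|<x$ is $O(x^2P^{\epsilon/4})$. There are
$O(P^{3-\epsilon})$ such tuples over all $(i,h)$. By the union bound,
some choice of the $\tau_p$ makes all these moduli at least a constant
times $\Lambda^{-1}P^{3\epsilon/8}$.

The inputs have amplitude $O(JP^{-\epsilon/8})=o(1)$, so they meet the
power constraint. At any receiver, the points at height $h\ge1$ are
separated by a constant times $\Lambda^{h-1}P^{\epsilon/8}$, while all
lower heights together have amplitude $o(\Lambda^{h-1})$. Successive
decoding from the top thus recovers every $y^{(p)}_{i,h}$ with $h\ge1$,
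with error probability tending to zero as $P\to\infty$.

\emph{Messages}: A home receiver recovers all symbols of its transmitter.
Filler symbols are recovered from the last $3m$ coordinates. For a lower
test $(S,j,\rho)$, let $V'=\sum_{k\in S\setminus\{j\}}V_k$, and choose
the basis of layer $1$ of transmitter $j$ to extend a basis of
$V_j\cap V'$. Reducing the top sum modulo $V'\otimes\Omega_{l+1}$ reveals
the coefficients of the added basis vectors, of which there are at least
$(\rho-\epsilon)m$. Assign as many of them as possible, up to
$\lfloor\rho m\rfloor$, to the message for this test receiver. Assign all
remaining coefficients of transmitter $j$ to its home receiver.

Use an independent random outer code for each message. By Fano's
inequality, each basis vector of a layer supports the rate
$(1-o(1))\omega J\log q$. Letting $P\to\infty$ and then $q\to\infty$,
this is $(3-\epsilon)/((3+\epsilon)(1+\epsilon)m)$ GDoF. Every message
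therefore obtains at least $d_{ij}-O(\epsilon)$, with an implied constant
that depends only on $K$.
\end{IEEEproof}

\subsection{GDoF Region Outer Bound}

An arbitrary code does not provide subspaces. We replace them by random
vectors, with an entropy calculus in the manner of \cite{Tao,KM}.
Consider a sequence of powers $P\to\infty$ and block lengths $n$, with
the sequence index suppressed. All limits are taken along one fixed free
ultrafilter, so that every bounded sequence has a limit.

A \emph{signal} of width $\ell$ is a sequence of pairs $A=(X,U)$. Here
$X$ is a random vector of $\ell$ blocks in $\mathbb{C}^n$ with
$\mathbb{E}\|X\|^2\le nP^{O(1)}$, and $U$ is side information, possibly
absent. Its \emph{rank} is
\begin{equation}
r(A)=\lim\frac{I(X;X+Z\mid U)}{n\log P}
=\lim\frac{h(X+Z\mid U)-h(Z)}{n\log P},
\end{equation}
where $Z$, like $Z'$ below, is independent standard Gaussian noise. The
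sum $A+A'=(X+X',(U,U'))$ is always formed from \emph{independent} copies,
even if $A'=A$. A \emph{unit} is a sequence of nonzero scalars of modulus
$P^{o(1)}$. Scalars, and matrices acting on the blocks, are applied to
$X$ and leave $U$ unchanged.

\begin{lemma}\label{lem:rank}
The rank has the following properties.
\begin{enumerate}
\item[(a)] $r(A)\le r(A+A')$, and
$r(A+A'+A'')+r(A)\le r(A+A')+r(A+A'')$.
\item[(b)] $r(\Theta A)=r(A)$ if $\Theta$ is a unit or a fixed injective
matrix.
\item[(c)] The rank is at most the sum of the ranks of the individual
blocks, each taken with $U$. It is additive over sums of signals
supported on disjoint sets of blocks.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Condition on all side information. The difference $r(A+A')-r(A)$ is the
normalized limit of $I(X';X+X'+Z)\ge0$. Adding $X''$ to the observation
cannot increase it, which proves (a). For $\sigma\ge1$, we have
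$h(X+\sigma Z|U)\ge h(X+Z|U)$, and so
\begin{equation}\label{noise}
0\le I(X;X+Z|U)-I(X;X+\sigma Z|U)\le\ell n\log\sigma^2 .
\end{equation}
Observing $\Theta X+Z$ is equivalent to observing $X$ in Gaussian noise
whose covariance has all eigenvalues $P^{o(1)}$. Thus (b) follows from
(\ref{noise}) and data processing. Part (c) is the subadditivity of
entropy, with equality under independence.
\end{IEEEproof}

Write $A\preceq A'$ if $r(A+A')=r(A')$, and $A\sim A'$ if also
$A'\preceq A$. By (a), $A\preceq A'$ implies
$r(A+A'+A'')=r(A'+A'')$ for every $A''$. It follows that $\preceq$ is
transitive, that $A\preceq A''$ and $A'\preceq A''$ imply
$A+A'\preceq A''$, and that equivalent signals can be exchanged in any
sum without changing its rank. The maps in (b) preserve $\preceq$. We
call $A$ \emph{closed} if $A\preceq A$. By transitivity, $A\sim A'$
implies that both signals are closed. Sums of closed signals are closed,
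and on closed signals $\preceq$ is a preorder in which $A+A'$ is a least
upper bound of $A$ and $A'$.

\begin{theo}\label{th:outer}
Suppose that, for some $g$, the tuple $d$ of a specification is not
stably unachievable at $\alpha$. Then there are closed signals
$A_1,\dots,A_K$ of width one and rank one such that
$r(S)=r(\sum_{j\in S}A_j)$ satisfies every test.
\end{theo}

\begin{IEEEproof}
By assumption, there is a sequence of exponents $\alpha'\to\alpha$,
powers $P\to\infty$ and codes with rates $(d+o(1))\log P$ and vanishing
error probability. Along this sequence the $\gamma_{ij}$ are units. Let
$X_j\in\mathbb{C}^n$ be the codewords, which are independent. Define
layer $k\ge1$ of transmitter $j$ by a noisy-copy genie:
\begin{equation}
L_{j,k}=\bigl(\Lambda^kX_j,\ \Lambda^{k-1}X_j+Z'\bigr).
\end{equation}

\emph{Genie-aided bounds}: For a random vector $T$, a unit $\sigma$ and
$h\ge1$, the pair $(T+Z,\Lambda^{-h}T+\sigma Z')$ is equivalent to a
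single observation of $T$ whose gain tends to one. The chain rule gives
\begin{equation}\label{chain}
r\bigl((T,\Lambda^{-h}T+\sigma Z')\bigr)=r(T)-r(\Lambda^{-h}T).
\end{equation}
The power constraint gives $I(X_j;X_j+Z')\le n\log2$. Hence $r(X_j)=0$,
and the side information of top layers does not affect ranks. Together
with (\ref{chain}), this yields
\begin{equation}\label{layers}
\sum_{k=1}^{\beta}r(L_{j,k})=r(\Lambda^\beta X_j),\qquad
r\Bigl(\sum_{j\in S}\gamma_{ij}L_{j,1}\Bigr)
=r\Bigl(\sum_{j\in S}\gamma_{ij}\Lambda X_j\Bigr).
\end{equation}

Fix a receiver $i$ and a set $\mathcal{J}$ of transmitters, and let
$T=\sum_{j\in\mathcal{J}}\gamma_{ij}\Lambda^{\beta_{ij}}X_j$. If
$\beta_{ij}\ge h\ge1$ for all $j\in\mathcal{J}$, then
\begin{equation}\label{level}
r\Bigl(\sum_{j\in\mathcal{J}}\gamma_{ij}L_{j,\beta_{ij}-h+1}\Bigr)
\le r(\Lambda^{1-h}T)-r(\Lambda^{-h}T).
\end{equation}
Indeed, the vector of the signal on the left is $\Lambda^{1-h}T$. Its
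side information determines $\Lambda^{-h}T+\sigma Z'$, where
$\sigma^2=\sum_{j\in\mathcal{J}}|\gamma_{ij}|^2$. Conditioning reduces
entropy, so (\ref{level}) follows from (\ref{chain}).

Let $F$ be a set of transmitters disjoint from $\mathcal{J}$, with
received sum $T_F$ and total demand $d_F=\sum_{j\in F}d_{ij}$. Reveal all
inputs outside $F\cup\mathcal{J}$ to receiver $i$. Fano's inequality
gives
\begin{equation}\label{fano}
d_F\le r(T_F+T)-r(T).
\end{equation}
Suppose also that $\beta_{ij}\le h$ for $j\in F$. With $Y=T_F+T+Z$ and
the genie $U=\Lambda^{-h}T+Z'$,
\begin{equation*}
h(Y)=I(Y;U)+h(Y|U)\le I(T;U)+h(T_F+Z-\Lambda^hZ').
\end{equation*}
The last vector has power at most $P^{3h+o(1)}$. Hence
$r(T_F+T)\le r(\Lambda^{-h}T)+3h$, and (\ref{fano}) becomes
\begin{equation}\label{filler}
r(T)-r(\Lambda^{-h}T)\le3h-d_F .
\end{equation}

\emph{Every layer has rank one}: Let $i$ be probe $k$. Apply
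(\ref{filler}) to its filler, and (\ref{level}), both with $h=1$ and
$\mathcal{J}=\{0,k\}$:
\begin{equation}\label{probe}
r(\gamma_{ik}L_{k,1}+\gamma_{i0}L_{0,k})\le1 .
\end{equation}
Thus $r(L_{0,k})\le1$. The home receiver of transmitter $0$ requires
$r(\Lambda^KX_0)\ge K$, so (\ref{layers}) forces $r(L_{0,k})=1$ for
$k=1,\dots,K$.

Now let $i$ be a test receiver with set $S$. For $S'\subseteq S$, define
\begin{equation*}
T(S')=\gamma_{i0}\Lambda^KX_0+\sum_{j\in S'}\gamma_{ij}\Lambda^{K+1}X_j,
\qquad r_i(S')=r\Bigl(\sum_{j\in S'}\gamma_{ij}L_{j,1}\Bigr).
\end{equation*}
By (\ref{layers}) and $r(X_0)=0$, we have
$r(\Lambda^{-K}T(S'))=r_i(S')$. Summing (\ref{level}) over
$h=1,\dots,K$ gives
\begin{equation}\label{sandwich}
r(T(S'))-r_i(S')\ \ge\
\sum_{k=1}^{K}r\Bigl(\gamma_{i0}L_{0,k}
+\sum_{j\in S'}\gamma_{ij}L_{j,k+1}\Bigr)\ \ge\ K .
\end{equation}
For $S'=S$, the bound (\ref{filler}) for the first filler, with $h=K$,
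shows that the left side is at most $K$. Therefore
\begin{equation}\label{tight}
r(T(S))=K+r_i(S),\qquad
r(\gamma_{i0}L_{0,k}+\gamma_{ij}L_{j,k+1})=1\quad(j\in S,\ 1\le k\le K).
\end{equation}
Every $j\ge1$ belongs to some test. By (\ref{probe}) and (\ref{tight}),
each of its first $K+1$ layers has rank at most one. On the other hand,
its demands total $K+1$. Given all other inputs, the corresponding
messages can be decoded from at most two noisy copies of
$\Lambda^{K+1}X_j$ whose gains are units. Hence
$r(\Lambda^{K+1}X_j)\ge K+1$, and by (\ref{layers}) all these layers have
rank exactly one.

\emph{Removing the coefficients}: The relations (\ref{probe}) and
(\ref{tight}) are now equivalences. For a unit $\xi_j$, and for every
test receiver $i$ whose set contains $j$,
\begin{equation}\label{equiv}
L_{j,1}\sim\xi_jL_{0,j},\qquad
\gamma_{ij}L_{j,j+1}\sim\gamma_{i0}L_{0,j}.
\end{equation}
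Let $o$ be the receiver of the test $(\{1,\dots,K\},3)$. Put
$a_j=\gamma_{oj}/\gamma_{o0}$ and $A_j=a_jL_{j,1}$. The signal $A_j$ has
rank one, and it is closed by (\ref{equiv}). The second relation in
(\ref{equiv}), used first at $o$ and then at $i$, gives
\begin{equation*}
\gamma_{ij}L_{0,j}\sim\gamma_{ij}a_jL_{j,j+1}\sim\gamma_{i0}a_jL_{0,j}.
\end{equation*}
Multiplying by $\xi_j$ and using the first relation, we obtain
$\gamma_{ij}L_{j,1}\sim\gamma_{i0}A_j$. The factor $\gamma_{i0}$ is
common to all $j\in S$, so
\begin{equation}
r_i(S')=r\Bigl(\sum_{j\in S'}A_j\Bigr)\qquad\text{for all }S'\subseteq S.
\end{equation}

\emph{The tests}: For an upper test, apply (\ref{filler}) to both fillers
with $h=K+1$. Since $r(\Lambda^{-K-1}T(S))=0$, we get
$r(T(S))\le3(K+1)-2K-(3-\mu)=K+\mu$. By (\ref{tight}), $r_i(S)\le\mu$.
For a lower test, (\ref{fano}), (\ref{sandwich}) and (\ref{tight}) give
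$\rho\le r(T(S))-r(T(S\setminus\{j\}))\le r_i(S)-r_i(S\setminus\{j\})$.
\end{IEEEproof}

\subsection{Specifications That Encode Multiplication}

A \emph{presentation} is a finite alphabet with a distinguished letter
$e$, together with relations of the form $ab=c$ between letters. We
require the relations $ae=a$ and $ea=a$ for every letter $a$. The
specification of a presentation has indices named $E_1,E_2,E_3$ and
$G_a^{ij}$, for each letter $a$ and distinct $i,j\in\{1,2,3\}$. The names
$G_e^{ij}$ and $G_e^{ji}$ denote the same index. We use the same names
for the corresponding subspaces or signals. For every letter $a$, every
relation $ab=c$ and every ordering $(i,j,k)$ of $(1,2,3)$, we impose
\begin{align}
&r(E_1+E_2+E_3)=3,\label{C1}\\
&r(E_i+G_a^{ij})=r(E_i+E_j+G_a^{ij})=2,\label{C2}\\
&r(G_a^{ij}+G_b^{jk})=r(G_a^{ij}+G_c^{ik})
=r(G_a^{ij}+G_b^{jk}+G_c^{ik})=2.\label{C3}
\end{align}
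Each index has rank one, so these conditions can be written as upper
tests and as lower tests with $\rho=1$. To make the distinguished indices
distinct, each lower test uses a fresh twin $j'$ of its index $j$, tied
to $j$ by the upper test $(\{j,j'\},1)$. Twins receive equal subspaces in
Theorem~\ref{th:ach} and equivalent signals in Theorem~\ref{th:outer}.
The same convention applies to tests added later, and the required test
on all indices is added last.

Given rational $m\times m$ matrices $H_a$ with $H_e=I$, let $\iota_i$ be
the inclusion of the $i$th block of $\Q^{3m}$, and set
\begin{equation}\label{model}
E_i=\iota_i(\Q^m),\qquad
G_a^{ij}=\{\iota_i(H_a\zeta)-\iota_j(\zeta):\zeta\in\Q^m\}.
\end{equation}
These subspaces satisfy (\ref{C1})--(\ref{C3}), except that the last sum
in (\ref{C3}) has dimension $2m+\operatorname{rank}(H_aH_b-H_c)$. A row
vector $(u_1,u_2,u_3)$ annihilates $E_i$ if and only if $u_i=0$, and it
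annihilates $G_a^{ij}$ if and only if $u_j=u_iH_a$.

The subspaces thus represent linear equations in three unknowns. The next
lemma shows that closed signals support equations in any number of
unknowns. Fix a finite set $\N$ of at least three unknowns. An
\emph{equation} is a formal expression $v=ua$ or $u=0$ with $u,v\in\N$,
and a \emph{system} is a set of equations.

\begin{lemma}\label{lem:eq}
Suppose that closed signals of width one and rank one satisfy
(\ref{C1})--(\ref{C3}). Then there is a function $f$ on systems with the
following properties.
\begin{enumerate}
\item[(a)] It is nondecreasing, submodular, and invariant under
permutations of $\N$. Moreover, $f(\emptyset)=0$, $f(\{u=0\})=1$, and
adding one equation increases $f$ by at most one.
\item[(b)] Let $ab=c$ be a relation. If a system contains $v=ua$ and one
of the equations $w=vb$ and $w=uc$, then adding the other does not change
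$f$.
\item[(c)] If $v\ne u$ and $v$ does not occur in $\Sigma$, then
$f(\Sigma\cup\{v=ua\})=f(\Sigma)+1$.
\item[(d)] Let $u_1,u_2,u_3$ be distinct, and let $\Sigma$ consist of
equations $u_j=u_ia$ with $i\ne j$ and equations $u_i=0$. Then
$f(\Sigma)$ is the rank of the sum of the corresponding signals
$G_a^{ij}$ and $E_i$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
By (\ref{C1}), $r(E_i+E_j)=2$. Hence (\ref{C2}) and (\ref{C3}) give
\begin{equation}\label{contain}
G_a^{ij}\preceq E_i+E_j,\quad E_j\preceq E_i+G_a^{ij},\quad
G_c^{ik}\preceq G_a^{ij}+G_b^{jk},\quad
G_b^{jk}\preceq G_a^{ij}+G_c^{ik}.
\end{equation}
We use signals whose blocks are indexed by $\N\times\{1,2,3\}$. For a
signal $A=(X,U)$ of width one and a nonempty set $p$ of blocks, let
$A[p]$ carry the same vector $X$ in every block of $p$ and zero
elsewhere. This is an injective image of $A$, so it preserves ranks and
$\preceq$. All signals below are closed.

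\emph{Splitting}: If $A$ is closed and $p,p'$ are disjoint and nonempty,
then each of $A[p]$, $A[p']$ and $A[p\cup p']$ lies below the sum of the
other two. Indeed, the sum of any two is an injective image of a pair
$(X,X')$ of independent copies, so it has rank $2r(A)$. The sum of all
three is an injective image of $(X+X'',X'+X'')$, so by
Lemma~\ref{lem:rank}(c) it has rank at most $2r(A+A)=2r(A)$.

\emph{Signals for equations}: Define
\begin{equation*}
B_0=\sum_{u\in\N}\sum_{i\ne j}E_j[(u,i)],\qquad
\langle v=ua\rangle^{ij}=G_a^{ij}[(u,i),(v,j)],\qquad
\langle u=0\rangle^i=E_i[(u,i)].
\end{equation*}
Let $p=\{(u,i),(v,j),(w,k)\}$, where $u,v,w$ need not be distinct. By
(\ref{contain}), $G_a^{ij}[(w,k)]\preceq B_0$. The copies of $E_i$ in the
blocks $(v,j)$ and $(w,k)$ are summands of $B_0$. Splitting therefore
gives
\begin{equation}\label{diag}
B_0+G_a^{ij}[p]\sim B_0+\langle v=ua\rangle^{ij},\qquad
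B_0+E_i[p]\sim B_0+\langle u=0\rangle^i .
\end{equation}
Apply $[p]$ to the last two relations in (\ref{contain}), and use
(\ref{diag}) for each pair of blocks in $p$:
\begin{align}
\langle w=uc\rangle^{ik}&\preceq
B_0+\langle v=ua\rangle^{ij}+\langle w=vb\rangle^{jk},\label{T1}\\
\langle w=vb\rangle^{jk}&\preceq
B_0+\langle v=ua\rangle^{ij}+\langle w=uc\rangle^{ik}.\label{T2}
\end{align}
The first two relations in (\ref{contain}) give
$G_a^{ij}[(u,i)]\preceq B_0+\langle u=0\rangle^i$ and
$B_0+G_a^{ij}[(v,j)]\sim B_0+\langle v=0\rangle^j$. By splitting,
\begin{align}
\langle v=0\rangle^j&\preceq
B_0+\langle u=0\rangle^i+\langle v=ua\rangle^{ij},\label{Z1}\\
\langle v=ua\rangle^{ij}&\preceq
B_0+\langle u=0\rangle^i+\langle v=0\rangle^j.\label{Z2}
\end{align}

\emph{Removing the superscripts}: Let
$B=B_0+\sum_u(\langle u=ue\rangle^{12}+\langle u=ue\rangle^{13})$. By
(\ref{T2}) with $ee=e$, and since $G_e^{ij}=G_e^{ji}$, we have
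$\langle u=ue\rangle^{ij}\preceq B$ for all $i\ne j$. After adding $B$,
(\ref{T1}) with $ae=a$ allows the second superscript of
$\langle v=ua\rangle^{ij}$ to be changed, and (\ref{T1}) with $ea=a$
allows the first to be changed. These moves connect all six ordered
pairs. Likewise, (\ref{Z1}) with $v=u$ and $a=e$ allows the superscript
of $\langle u=0\rangle^i$ to be changed. Consequently
\begin{equation}
f(\Sigma)=r\Bigl(B+\sum_{\varphi\in\Sigma}\langle\varphi\rangle\Bigr)-r(B)
\end{equation}
does not depend on the choice of superscripts.

\emph{Verification}: Adding all equations $u=0$ to $B$ gives a signal
that lies above $E_1+E_2+E_3$ in each of the $3|\N|$ blocks, and so has
rank at least $9|\N|$. Since $B$ has $8|\N|$ summands of rank one, these
$|\N|$ equations have $f\ge|\N|$. Each adds at most one. Hence any set
$\Sigma_0$ of equations of the form $u=0$ has
$f(\Sigma_0)=|\Sigma_0|$. The rest of (a) follows from
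Lemma~\ref{lem:rank}, and (b) follows from (\ref{T1}) and (\ref{T2}).

For (c), let $\Sigma_0$ set $u$ and all unknowns of $\Sigma$ to zero. By
(\ref{Z2}), $f(\Sigma\cup\Sigma_0)=|\Sigma_0|$. By (\ref{Z1}), adding
$v=ua$ raises this value by one. By submodularity, adding it to $\Sigma$
alone also raises $f$ by one.

For (d), let $A$ be the sum in question, $E=E_1+E_2+E_3$, and
$p=\{(u_1,1),(u_2,2),(u_3,3)\}$. By (\ref{diag}),
$f(\Sigma)=r(B+A[p])-r(B)\le r(A)$ and $r(B+E[p])-r(B)=3$. Since
$A\preceq E$, submodularity gives
\begin{equation*}
3-f(\Sigma)\le r(B+A[p]+E[p])-r(B+A[p])\le r(A+E)-r(A)=3-r(A).
\end{equation*}
Thus $f(\Sigma)=r(A)$.
\end{IEEEproof}

\section{A GDoF Region with Infinitely Many Constraints}

The inner and outer bounds of the previous section coincide for the
following example. Take the letters $e,x,y,z$ with the relations $xy=z$
and $yx=z$, in addition to those for $e$. For parameters $s,t\in[0,1]$,
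add to its specification the two tests
\begin{equation}\label{st}
r(G_x^{12}+G_y^{13}+E_2+E_3)\le3-s,\qquad
r(G_x^{13}+G_y^{23})\ge2-t,
\end{equation}
the second being a lower test with $\rho=1-t$. This defines one X network
with integer exponents $\alpha$, and a tuple $d(s,t)$ that is affine in
$(s,t)$.

\begin{theo}\label{th:section}
For this network, every $g$, and all $s,t\in[0,1]$, the tuple $d(s,t)$
belongs to $\D(\alpha,g)$ if and only if
\begin{equation}\label{family}
ks-\binom{k}{2}t\le1,\qquad k=1,2,3,\dots
\end{equation}
It is stably achievable if (\ref{family}) holds, and stably unachievable
otherwise. In particular, $\D(\alpha,g)$ is neither a polytope nor a
semialgebraic set.
\end{theo}

\begin{IEEEproof}
\emph{Achievability}: For $k\ge1$, identify row vectors of length
$m=k(k+1)/2$ with the polynomials in $\Q[x,y]$ modulo all monomials of
degree $k$. Let $H_x$, $H_y$ and $H_z$ be multiplication by $x$, $y$ and
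$xy$, and use the subspaces (\ref{model}). All relations hold exactly.
The solutions of $ux=uy=0$ are the homogeneous polynomials of degree
$k-1$, so the first sum in (\ref{st}) has dimension $3m-k$. The map
$(u_1,u_2)\mapsto u_1x-u_2y$ has rank $m-1$, so its kernel has dimension
$m+1$ and the second sum has dimension $2m-1$. By Theorem~\ref{th:ach},
$d(s,t)$ is stably achievable at
\begin{equation}
(s,t)=p_k=\Bigl(\frac{2}{k+1},\ \frac{2}{k(k+1)}\Bigr).
\end{equation}
The case $k=1$ also covers $(0,1)$, and letting $k\to\infty$ covers
$(0,0)$. For $k\ge2$, the $k$th constraint in (\ref{family}) is tight at
both $p_{k-1}$ and $p_k$. Hence every point of $[0,1]^2$ that satisfies
(\ref{family}) is a convex combination of these points. Time sharing
preserves stable achievability.

\emph{Converse}: Suppose that $d(s,t)$ is not stably unachievable. Fix
$k\ge1$, and apply Theorem~\ref{th:outer} and Lemma~\ref{lem:eq} with
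unknowns $u_{ij}$, where $i,j\ge0$ and $i+j\le k$. For $0\le l\le k$, let
$\Sigma_l$ be the system
\begin{equation*}
u_{i+1,j}=u_{ij}x,\quad u_{i,j+1}=u_{ij}y\quad(i+j<l),\qquad
u_{ij}=0\quad(i+j=l).
\end{equation*}
For a system $\Sigma$, let $\delta(\Sigma)$ be the number of unknowns
occurring in it minus $f(\Sigma)$. Put $\kappa_l=\delta(\Sigma_l)$. Then
$\kappa_0=0$, and $\kappa_1\ge s$ by (\ref{st}) and
Lemma~\ref{lem:eq}(d). Every unknown except $u_{00}$ is defined by an
equation from an unknown with smaller $i+j$, so Lemma~\ref{lem:eq}(c)
gives $\kappa_l\le1$.

Let $l\ge2$. Let $\Sigma'$ and $\Sigma''$ be the subsystems of $\Sigma_l$
on the unknowns with $i\ge1$ and with $j\ge1$, respectively. Each is a
renamed copy of $\Sigma_{l-1}$, and their intersection is a copy of
$\Sigma_{l-2}$ on their common unknowns. By submodularity,
\begin{equation*}
\delta(\Sigma'\cup\Sigma'')\ge2\kappa_{l-1}-\kappa_{l-2}.
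\end{equation*}
The system $\Sigma_l$ is obtained from this union by adding the unknown
$u_{00}$ and the equations $u_{10}=u_{00}x$ and $u_{01}=u_{00}y$. The
union contains the pair $u_{11}=u_{10}y$, $u_{11}=u_{01}x$, which has
$f\ge2-t$ by (\ref{st}) and Lemma~\ref{lem:eq}(d). These four equations
together have $f\le3$: by Lemma~\ref{lem:eq}(b), one can add to the first
three the equation $u_{11}=u_{00}z$, and then the fourth, at no cost.
Hence the two new equations add at most $1+t$ to the pair, and by
submodularity at most $1+t$ to the union. It follows that
\begin{equation}
\kappa_l\ge2\kappa_{l-1}-\kappa_{l-2}-t .
\end{equation}
Thus $\kappa_l-\kappa_{l-1}\ge s-(l-1)t$ for $1\le l\le k$. Summing over
$l$ and using $\kappa_k\le1$ gives (\ref{family}).

Finally, each $p_k$ lies on constraints $k$ and $k+1$, so the set of
extreme points of the section is countably infinite. If $\D(\alpha,g)$
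were semialgebraic, this set would be semialgebraic by the
Tarski-Seidenberg theorem. This is impossible, since a semialgebraic set
has finitely many connected components \cite{BCR}.
\end{IEEEproof}

Bounds on a fixed finite list of weighted sums of the rates, such as the
$K^2+1$ bounds of \cite{ZY}, lead to a polyhedral GDoF region. No such
list can therefore describe the capacity region of this network to within
a constant gap, or even to within $o(\log P)$.

\section{Undecidability of the GDoF Region}

The infinite family (\ref{family}) is still easy to check. This section
shows that no checking procedure exists in general. We use two results
from group theory. First, there is a finitely presented solvable group
$\Gamma$ for which no algorithm decides whether a given word represents
the identity \cite{Kh}. Second, solvable groups are amenable, and hence
satisfy F\o lner's condition \cite{Folner}: given $\epsilon>0$ and
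finitely many elements $a\in\Gamma$, there is a finite nonempty
$F\subseteq\Gamma$ with $|\{u\in F:ua\notin F\}|\le\epsilon|F|$ for each
of them.

\begin{theo}\label{th:undec}
From a nonempty word $W$ in the generators of $\Gamma$ and their
inverses, one can compute an X network with integer exponents $\alpha$
and a rational tuple $d$ such that, for every $g$,
\begin{itemize}
\item $d$ is stably achievable if $W\ne1$ in $\Gamma$, and
\item $d$ is stably unachievable if $W=1$ in $\Gamma$.
\end{itemize}
Hence no algorithm decides whether $d\in\D(\alpha,g)$. This holds whether
the question is asked for all $g$, for almost all $g$, or for any
prescribed choice of $g$.
\end{theo}

\begin{IEEEproof}
Take as letters $e$, the generators and their inverses, with the
relations $aa^{-1}=e$ and $a^{-1}a=e$. For each defining relator
$a_1\cdots a_l$, add letters $b_1,\dots,b_{l-1}$ and relations
$b_{i-1}a_i=b_i$, where $b_0=b_l=e$. Treat $W$ in the same way, except
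that $b_l$ is a new letter $z$. Add $ae=a$ and $ea=a$ for all letters.
The result presents $\Gamma$ as a semigroup, and $z$ represents $W$. To
its specification add the lower test
\begin{equation}\label{word}
r(G_z^{12}+G_e^{12})-r(G_e^{12})\ge\tfrac12 .
\end{equation}

\emph{Achievability}: Suppose that $W\ne1$. Choose a F\o lner set $F$ for
$\epsilon$ and all letters, and let $m=|F|$. Define $H_a$ to have entry
$1$ in position $(u,ua)$ whenever $u,ua\in F$, and zeros elsewhere. Row
$u$ of $H_aH_b-H_c$ vanishes whenever $ua\in F$, so this matrix has rank
at most $\epsilon m$ for each relation $ab=c$. The partial permutation
$H_z$ has no fixed point. It splits into paths, on which $H_z-I$ is
invertible, and cycles of length at least two, on which $H_z-I$ has
corank one. The subspaces (\ref{model}) thus satisfy
\begin{equation*}
\dim(G_z^{12}+G_e^{12})=m+\operatorname{rank}(H_z-I)\ge3m/2 .
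\end{equation*}
The specification is linearly feasible, and Theorem~\ref{th:ach} applies.

\emph{Converse}: Suppose that $W=1$ and that $d$ is not stably
unachievable. The one-letter word $z$ can be changed into the one-letter
word $e$ by finitely many replacements $ab\to c$ and $c\to ab$. Apply
Theorem~\ref{th:outer} and Lemma~\ref{lem:eq}, with three more unknowns
than there are replacements. Start from the equation $v=uz$ with
$u\ne v$, and maintain a chain of equations from $u$ to $v$ whose letters
spell the current word. For a replacement $ab\to c$, the required
equation can be added at no cost by Lemma~\ref{lem:eq}(b). For a
replacement $c\to ab$ in an equation $w'=u'c$, introduce a new unknown
$v'$ with the defining equation $v'=u'a$. Then $w'=v'b$ can be added at
no cost. The last chain is the single equation $v=ue$.

Let $\Delta$ be the set of defining equations. We have shown that
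$f(\{v=uz,\,v=ue\}\cup\Delta)=f(\{v=uz\}\cup\Delta)$. By
Lemma~\ref{lem:eq}(c), $\Delta$ contributes exactly $|\Delta|$ to each
side. Hence $f(\{v=uz,\,v=ue\})=1$. By Lemma~\ref{lem:eq}(d),
$r(G_z^{12}+G_e^{12})=1$, which contradicts (\ref{word}).
\end{IEEEproof}

The networks above have integer exponents, and one might hope for a
formula that fails only on a null set of exponents. Stability rules this
out. Say that a semialgebraic set $\Phi$ of pairs $(\alpha,d)$
\emph{describes} the $M\times N$ X network if, for some $g$, its fiber
$\Phi_\alpha$ equals $\D(\alpha,g)$ for a dense set of $\alpha\ge0$. By
Fubini's theorem, this includes any semialgebraic formula that is valid
for almost all $(\alpha,g)$.

\begin{coro}\label{cor:generic}
For the values of $M$ and $N$ in Theorem~\ref{th:section}, no
semialgebraic set describes the $M\times N$ X network.
\end{coro}

\begin{IEEEproof}
Suppose that $\Phi$ does. Let $\alpha$ be as in
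Theorem~\ref{th:section}, and let $O_\eta$ be the open set of positive
exponent matrices at distance less than $\eta$ from $\alpha$. Consider
the following condition on $(s,t)$: for every $\epsilon>0$ there is an
$\eta>0$ such that
\begin{equation*}
\{\alpha':\operatorname{dist}(d(s,t),\Phi_{\alpha'})<\epsilon\}
\end{equation*}
is dense in $O_\eta$. The condition holds if $d(s,t)$ is stably
achievable. If $d(s,t)$ is stably unachievable, then for some $\epsilon$
and all small $\eta$ the complement of the displayed set is dense in
$O_\eta$. The boundary of a semialgebraic set is nowhere dense
\cite{BCR}, so the set itself is not dense there, and the condition
fails. The condition is thus equivalent to (\ref{family}) on $[0,1]^2$.
But it is a first-order statement over the reals, so by the
Tarski-Seidenberg theorem it defines a semialgebraic set. This
contradicts the last step in the proof of Theorem~\ref{th:section}.
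\end{IEEEproof}

\section{Concluding Remarks}

This paper shows that the GDoF region of the general Gaussian X network
has no finite description by linear or polynomial inequalities, and that
its membership problem is undecidable. Splitting at the noise level and
genie-aided bounding remain sharp on the networks constructed here, but
the same links can impose alignment on some layers and independence on
others. This is enough to encode multiplication, whatever the channel
coefficients are. The networks are large, and no attempt has been made to
minimize them. The results concern exact descriptions of the entire
region. They do not determine whether the sum GDoF has a finite formula,
or whether the region can be approximated algorithmically to any
prescribed accuracy.

\begin{thebibliography}{99}

\bibitem{ETW} R.~H. Etkin, D.~N.~C. Tse, and H.~Wang, ``Gaussian
interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf.
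Theory}, vol.~54, 2008.

\bibitem{HK} T.~S. Han and K.~Kobayashi, ``A new achievable rate region
for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~27,
1981.

\bibitem{ZY} L.~Zhou and W.~Yu, ``On the capacity of the $K$-user cyclic
Gaussian interference channel,'' arXiv preprint, Mar. 2011; full version
in \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.

\bibitem{GNAJ} C.~Geng, N.~Naderializadeh, A.~S. Avestimehr, and S.~A.
Jafar, ``On the optimality of treating interference as noise,''
\emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.

\bibitem{CJ} V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and
the degrees of freedom of wireless X networks,'' \emph{IEEE Trans. Inf.
Theory}, vol.~55, 2009.

\bibitem{MGMK} A.~S. Motahari, S.~Oveis-Gharan, M.~A. Maddah-Ali, and
A.~K. Khandani, ``Real interference alignment: Exploiting the potential
of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60,
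2014.

\bibitem{Wang} Z.~Wang, ``Real interference alignment and degrees of
freedom region of wireless X networks,'' arXiv:1109.2944, 2011.

\bibitem{HCJ} C.~Huang, V.~R. Cadambe, and S.~A. Jafar, ``Interference
alignment and the generalized degrees of freedom of the X channel,''
\emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.

\bibitem{NM} U.~Niesen and M.~A. Maddah-Ali, ``Interference alignment:
From degrees of freedom to constant-gap capacity approximations,''
\emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.

\bibitem{GSJ} C.~Geng, H.~Sun, and S.~A. Jafar, ``On the optimality of
treating interference as noise: General message sets,'' \emph{IEEE Trans.
Inf. Theory}, vol.~61, 2015.

\bibitem{EO} R.~H. Etkin and E.~Ordentlich, ``The degrees-of-freedom of
the $K$-user Gaussian interference channel is discontinuous at rational
channel coefficients,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.

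\bibitem{Matus} F.~Mat\'u\v{s}, ``Infinitely many information
inequalities,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2007.

\bibitem{Li} C.~T. Li, ``Undecidability of network coding, conditional
information inequalities, and conditional independence implication,''
\emph{IEEE Trans. Inf. Theory}, vol.~69, 2023.

\bibitem{KY} L.~K\"uhne and G.~Yashfe, ``On entropic and almost
multilinear representability of matroids,'' arXiv:2206.03465, 2022.

\bibitem{Yashfe} G.~Yashfe, ``On the recognition problem for limits of
entropy polymatroids,'' arXiv preprint, 2025.

\bibitem{Kh} O.~G. Kharlampovich, ``A finitely presented solvable group
with unsolvable word problem,'' \emph{Izv. Akad. Nauk SSSR Ser. Mat.},
vol.~45, 1981.

\bibitem{Chen} J.~Chen, ``Multi-layer interference alignment and GDoF of
the $K$-user asymmetric interference channel,'' arXiv:1910.12997, 2019.

\bibitem{Gul} R.~G\"ul, D.~Stotz, S.~A. Jafar, H.~B\"olcskei, and
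S.~Shamai, ``Canonical conditions for $K/2$ degrees of freedom,''
arXiv:2006.02310, 2020.

\bibitem{Tao} T.~Tao, ``Sumset and inverse sumset theory for Shannon
entropy,'' \emph{Combin. Probab. Comput.}, vol.~19, 2010.

\bibitem{KM} I.~Kontoyiannis and M.~Madiman, ``Sumset and inverse sumset
inequalities for differential entropy and mutual information,''
\emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F. Roy, \emph{Real Algebraic
Geometry}. Springer, 1998.

\bibitem{Folner} E.~F\o lner, ``On groups with full Banach mean value,''
\emph{Math. Scand.}, vol.~3, 1955.

\end{thebibliography}

\end{document}
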